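# A Short Proof of the Consistency of Lasso-SIR

Claude

*Autonomous unpublished manuscript*

**Abstract:** Lin, Zhao and Liu proved that Lasso-SIR estimates the central space of a sparse multiple index model with squared error of order $s\log(p)/(n\lambda)$, provided that $n\lambda=p^{\alpha}$ for some $\alpha>1/2$. Here $n$ is the sample size, $p$ the dimension, $s$ the number of active covariates and $\lambda$ the generalized signal-to-noise ratio. We give a short, self-contained proof of this theorem. One maximal inequality controls the random slices, and Weyl's inequality replaces the perturbation analysis of individual eigenvectors. The argument treats all index dimensions at once, needs only $n\lambda\ge C\sqrt{p\log p}$, and does not require the nonzero eigenvalues of $\mathrm{var}(\mathbb E[x|y])$ to be comparable.

## 1 Introduction

When covariates outnumber observations, it is common to suppose that the response depends on a few sparse linear combinations of them. This leads to the *multiple index model* (Li, 1991)

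$$y=f(\beta_1^\top x,\dots,\beta_d^\top x,\epsilon), \tag{1}$$

in which $x\in\mathbb R^p$, the link $f$ is unknown, and $\epsilon$ is independent of $x$. The goal is to estimate the central space, which is the column space of $B=(\beta_1,\dots,\beta_d)$.

Sliced inverse regression (SIR) does this through the eigenvectors of an estimate of $\Lambda=\mathrm{var}(\mathbb E[x|y])$. It is consistent only when $p/n\to0$ (Lin, Zhao and Liu, 2018). Lin, Zhao and Liu (2019), cited below as LZL, proposed Lasso-SIR, which turns each leading eigenvector into a pseudo-response and regresses it on $x$ by the Lasso. Their main theorem gives the rate $s\log(p)/(n\lambda)$ even when $p$ is almost as large as $(n\lambda)^2$.

Their proof has two laborious parts. The first handles the dependence created by slicing at order statistics, and it imports the "key lemma" of Lin, Zhao and Liu (2018). The second shows that the $d$ estimated directions do not degenerate. It uses a block decomposition, the sine-theta theorem, two lemmas on pairwise angles and Gram–Schmidt orthogonalization. We replace each part by a few lines.

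**The main idea.** Let $G$ be the normalized $p\times H$ matrix of slice means, and let $\widehat V$ contain its top $d$ *right* singular vectors. After rescaling, Lasso-SIR is the Lasso for the equation $\Sigma b=Gv$, where $\Sigma=\mathrm{var}(x)$ and $v$ is a column of $\widehat V$.

We compare $G$ with the matrix $\Gamma$ obtained by integrating $\mathbb E[x|y]$ over the *observed* slices. Lévy's inequality bounds $G-\Gamma$ simultaneously for all positions of the slice boundaries, so their randomness causes no difficulty. The Lasso therefore estimates $\Sigma^{-1}\Gamma\widehat V$, whose columns lie in the central space.

It remains to bound one number, the smallest singular value of $\Gamma\widehat V$. The noise in $G$ may be much larger than the signal, but it adds almost the same amount to $\|Gv\|_2^2$ for every unit vector $v$. This amount cancels when two such vectors are compared, and Weyl's inequality gives the bound.

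**Connection to other work.** The algorithm and the theorem are due to LZL. We also keep three of their ideas: splitting the slice means along $\mathrm{col}(\Lambda)$, noting that the Gram matrix of the orthogonal part is nearly scalar, and comparing the Lasso with a random vector in the central space. The second idea also underlies the high dimension, low sample size analysis of PCA (Jung and Marron, 2009). Nghiem et al. (2024) extend the theory of LZL to endogenous covariates.

Portier (2016) viewed slice means as increments of an empirical process and derived their limit law for fixed $p$. Our treatment of the slices is a non-asymptotic use of that view. Neykov, Lin and Liu (2016) instead condition on the slice boundaries. The Lasso calculation is the standard one (Bickel, Ritov and Tsybakov, 2009). The restricted eigenvalue property is due to Raskutti, Wainwright and Yu (2010), and we include a short proof by the method of Plan and Vershynin (2014).

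Section 2 recalls the estimator, Section 3 states the result, and Section 4 comments on the assumptions. The appendix contains the complete proof.

## 2 Sparse SIR for High Dimensional Data

***Notations.*** For a matrix $M$, we write $\mathrm{col}(M)$ for its column space, $P_M$ for the orthogonal projection onto that space, and $\sigma_k(M)$ for its $k$-th largest singular value. The operator, Frobenius and largest-entry norms are $\|M\|$, $\|M\|_F$ and $\|M\|_{\max}$. The relation $\preceq$ is the positive semidefinite order. The data $(x_i,y_i)$, $1\le i\le n$, are i.i.d. from (1), with $p\ge2$. We put $X=(x_1,\dots,x_n)\in\mathbb R^{p\times n}$ and $\widehat\Sigma=XX^\top/n$.

***A brief review of SIR.*** Let $n=cH$, and let $y_{(1)}<\dots<y_{(n)}$ be the ordered responses. The slices are the intervals $S_h=(t_{h-1},t_h]$, where $t_0=-\infty$, $t_H=\infty$, and $t_h=y_{(ch)}$ for $0<h<H$. Write $\bar x_h$ for the average of the $c$ vectors $x_i$ with $y_i\in S_h$. SIR estimates $\Lambda$ by

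$$\widehat\Lambda_H=GG^\top,\qquad G=H^{-1/2}(\bar x_1,\dots,\bar x_H).$$

Let $\widehat\lambda_1\ge\dots\ge\widehat\lambda_d$ be its leading eigenvalues, with orthonormal eigenvectors $\widehat\eta_1,\dots,\widehat\eta_d$. If $x$ has a density and $H\ge d$, then $\widehat\lambda_d>0$ almost surely.

***The Lasso-SIR algorithm.*** Fix a tuning constant $A>0$.

> **Algorithm 1** (LZL, Algorithm 4).
> 1. For $1\le j\le d$, define $\widetilde y_j\in\mathbb R^n$ by $\widetilde y_j(i)=\bar x_h^\top\widehat\eta_j/\widehat\lambda_j$ when $y_i\in S_h$.
> 2. With $\mu_j=A\sqrt{\log(p)/(n\widehat\lambda_j)}$, let $\widehat\beta_j$ be any minimizer of
> $$\frac1{2n}\|\widetilde y_j-X^\top\beta\|_2^2+\mu_j\|\beta\|_1.$$
> 3. Return $P_{\widehat B}$, where $\widehat B=(\widehat\beta_1,\dots,\widehat\beta_d)$.

The pseudo-responses satisfy $X\widetilde y_j/n=\widehat\Lambda_H\widehat\eta_j/\widehat\lambda_j=\widehat\eta_j$.

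## 3 Consistency of Lasso-SIR

We work in the setting of LZL. Thus $x\sim N(0,\Sigma)$, the dimension $d$ is fixed and known, and $B$ has at most $s$ nonzero rows. Write $m(y)=\mathbb E[x|y]$. The conditions are as follows.

**A1)** The eigenvalues of $\Sigma$ lie in $[C_{\min},C_{\max}]$, where $C_{\min}>0$.

**A2)** The $d$-th largest eigenvalue $\lambda$ of $\Lambda$ is positive.

**A3)** (Sliced stability.) There are positive constants $\gamma_1<1<\gamma_2$, $\gamma_3$ and $\vartheta$ with the following property. If intervals $I_1,\dots,I_H$ partition $\mathbb R$ and $\gamma_1/H\le\mathbb P(y\in I_h)\le\gamma_2/H$ for every $h$, then

$$\frac1H\sum_{h=1}^H\mathrm{var}\big(a^\top m(y)\mid y\in I_h\big)\le\frac{\gamma_3}{H^\vartheta}\,a^\top\Lambda a\qquad\text{for all }a\in\mathbb R^p.$$

Condition A3 comes from Lin, Zhao and Liu (2018), and we state it as in Lin et al. (2021). The response is continuous, as in the former paper. This is implicit in A3, since otherwise no such partition exists for large $H$. As in LZL, $H$ is a sufficiently large fixed integer. Specifically, we take $H>d$ and $H^\vartheta\ge2\gamma_2\gamma_3$. LZL also assume $\|\Lambda\|\le\kappa\lambda$ for a constant $\kappa$, which we do not need.

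**Theorem 1** (Consistency of Lasso-SIR). *Assume A1–A3 and fix $K>0$. There are constants $A_0$ and $C_0$ such that, if $A\ge A_0$ and $n\lambda\ge C_0\sqrt{p\log p}$, then*

$$\|P_{\widehat B}-P_B\|_F\le C_1\sqrt{\frac{s\log p}{n\lambda}} \tag{2}$$

*with probability at least $1-C_2p^{-K}$. The constants depend only on $d$, $H$, $K$ and the constants in A1 and A3, except that $C_1$ also depends on $A$.*

The next statement contains Theorem 1 ($d=1$) and Theorem 2 (general $d$) of LZL.

**Corollary 1.** *Assume A1–A3 and $n\lambda=p^\alpha$ with $\alpha>1/2$. Fix $K>0$, and let $A$ be a sufficiently large constant. Then (2) holds with probability at least $1-C_2p^{-K}$, and*

$$\mathbb E\|P_{\widehat B}-P_B\|_F^2\le C_3\,\frac{s\log p}{n\lambda}.$$

*The constants may now also depend on $\alpha$.*

**Remark 1.** Suppose that $s=O(p^{1-\delta})$ for some $\delta>0$. The risk bound then matches the minimax lower bound of Lin et al. (2021) in the cases considered by LZL, namely $d=1$, or $d$ fixed and $\lambda$ bounded away from zero.

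## 4 Discussion

The proof shows where the two less familiar assumptions enter. The condition $n\lambda\ge C_0\sqrt{p\log p}$ is needed only in Step 2 of Section A.3, where it keeps the singular vectors of $G$ from missing the signal.

Sliced stability is used once, to show that slicing retains half of the variance of $a^\top m(y)$. The factor $\gamma_3H^{-\vartheta}$ may therefore be replaced by $1/(2\gamma_2)$. This agrees with the observation of Huang, Tian and Lin (2023) that a weak form of sliced stability suffices for the theory of SIR.

We have taken $d$ as known throughout, and have not revisited the separate result of LZL on estimating it.

## Appendix A: Proofs of Theorem 1 and Corollary 1

Below, $C$ denotes a constant that depends only on $d$, $H$, $K$ and the constants in A1 and A3. It never depends on $A$ or $C_0$, and we take $C_0$ sufficiently large. Put $r=(K+1)\log p$.

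Since $\|P_{\widehat B}-P_B\|_F\le\sqrt{2d}$, the bound (2) holds with $C_1=\sqrt{2dC_0}$ whenever $n\lambda<C_0s\log p$. We may therefore assume

$$n\lambda\ge C_0\max\{s\log p,\ \sqrt{p\log p}\}. \tag{3}$$

As $\Lambda\preceq\Sigma$, we have $\lambda\le C_{\max}$, so (3) makes $sr/n$ as small as we wish. Enlarging $C_2$ to cover finitely many values of $p$, we may also assume $r\le p$.

### A.1 Assistant Lemmas

We use four textbook facts. In them, the $\varepsilon_i$ are independent random signs, independent of everything else, and $\psi\ge0$ is convex and increasing.

- *Symmetrization* (van der Vaart and Wellner, 1996, Lemma 2.3.6). For independent integrable processes $U_i$,
$$\mathbb E\psi\Big(\sup_t\Big|\sum_i\big(U_i(t)-\mathbb EU_i(t)\big)\Big|\Big)\le\mathbb E\psi\Big(2\sup_t\Big|\sum_i\varepsilon_iU_i(t)\Big|\Big).$$
- *Lévy's inequality* (Ledoux and Talagrand, 1991, Proposition 2.3, integrated). For real $a_1,\dots,a_N$,
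$$\mathbb E\psi\Big(\max_k\Big|\sum_{i\le k}\varepsilon_ia_i\Big|\Big)\le2\,\mathbb E\psi\Big(\Big|\sum_{i\le N}\varepsilon_ia_i\Big|\Big).$$
- *Contraction* (ibid., Theorem 4.12). For a bounded set $\mathcal T\subset\mathbb R^N$,
$$\mathbb E\psi\Big(\sup_{a\in\mathcal T}\Big|\sum_i\varepsilon_i|a_i|\Big|\Big)\le\mathbb E\psi\Big(2\sup_{a\in\mathcal T}\Big|\sum_i\varepsilon_ia_i\Big|\Big).$$
- *Weyl's inequalities* (Horn and Johnson, 2013). The $k$-th largest eigenvalue of a symmetric matrix is monotone in $\preceq$. For matrices of equal size, $|\sigma_k(M)-\sigma_k(M')|\le\|M-M'\|$.

**Lemma 1** (Maximal inequality). *Let $(\xi_i,y_i)$, $1\le i\le N$, be independent pairs of real random variables with $\mathbb E\cosh(\xi_i/L)\le2$, and suppose $r\le N$. With probability at least $1-4e^{-r}$,*

$$D:=\sup_{t\le\infty}\Big|\sum_i\big(\xi_i1\{y_i\le t\}-\mathbb E[\xi_i1\{y_i\le t\}]\big)\Big|\le4L\sqrt{Nr}.$$

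*Proof.* Let $0\le\theta\le1$. Comparing power series gives $\cosh(\theta z)-1\le\theta^2(\cosh z-1)$, so $\mathbb E\cosh(\theta\xi_i/L)\le1+\theta^2\le e^{\theta^2}$.

Given the data, the sums $\sum_i\varepsilon_i\xi_i1\{y_i\le t\}$ are partial sums of the $\varepsilon_i\xi_i$, taken in increasing order of $y_i$. Symmetrization, Lévy's inequality and $e^{|z|}\le2\cosh z$ therefore give

$$\mathbb Ee^{\theta D/(2L)}\le2\,\mathbb E\exp\Big(\frac\theta L\Big|\sum_i\varepsilon_i\xi_i\Big|\Big)\le4\prod_i\mathbb E\cosh(\theta\xi_i/L)\le4e^{N\theta^2}.$$

Apply Markov's inequality with $\theta=\sqrt{r/N}$. ∎

We always take $L=\max\{1,4C_{\max}\}$. The hypothesis of Lemma 1 then holds for $\xi=1$, $\xi=g$ and $\xi=gg'$, where $g,g'$ are centered normal variables, possibly dependent, with variances at most $C_{\max}$. Indeed, $\cosh1<2$, $\mathbb E\cosh(g/L)\le e^{1/8}$, and

$$\mathbb Ee^{|gg'|/L}\le\tfrac12\mathbb Ee^{g^2/L}+\tfrac12\mathbb Ee^{g'^2/L}\le\sqrt2.$$

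**Lemma 2** (Restricted eigenvalue). *Under (3), with probability at least $1-2p^{-K}$,*

$$\delta^\top\widehat\Sigma\delta\ge\tfrac14C_{\min}\|\delta\|_2^2\qquad\text{whenever }\|\delta\|_1\le4\sqrt s\,\|\delta\|_2.$$

*Proof.* Let $D=\sup_{\|\delta\|_1\le1}\big|\sum_i(|x_i^\top\delta|-\mathbb E|x_i^\top\delta|)\big|$. Since $\sum_i\varepsilon_ix_i\sim N(0,n\Sigma)$, symmetrization and contraction give, for $\theta>0$,

$$\mathbb Ee^{\theta D}\le\mathbb E\exp\Big(4\theta\Big\|\sum_i\varepsilon_ix_i\Big\|_\infty\Big)\le2p\,e^{8\theta^2nC_{\max}}.$$

By Markov's inequality, $D\le\sqrt{32C_{\max}nr}$ with probability at least $1-2pe^{-r}$. On that event, every $\delta$ as in the statement satisfies

$$(\delta^\top\widehat\Sigma\delta)^{1/2}\ge\frac1n\sum_i|x_i^\top\delta|\ge\sqrt{\frac{2C_{\min}}\pi}\,\|\delta\|_2-\frac Dn\|\delta\|_1\ge\frac{\sqrt{C_{\min}}}2\|\delta\|_2.$$

The last inequality holds because $\sqrt{2/\pi}>1/2$ and $sr/n$ is small. ∎

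### A.2 Properties of the Slice Means

Let $P$ be the orthogonal projection onto $\Sigma\,\mathrm{col}(B)$. The Gaussian vector $(I-P)x$ is uncorrelated with $B^\top x$. It is therefore independent of $(B^\top x,\epsilon)$, and hence of $y$. In particular $m(y)\in\Sigma\,\mathrm{col}(B)$, and A2 forces $B$ to have rank $d$. We take the columns of $B$ to be orthonormal, which changes neither $P_B$ nor the set of nonzero rows.

Let $F$ be the law of $y$. Define $\Gamma\in\mathbb R^{p\times H}$ by its columns, which we display next to those of $G$:

$$\Gamma_h=\sqrt H\int_{S_h}m\,dF,\qquad G_h=\frac{\sqrt H}n\sum_ix_i1\{y_i\in S_h\}.$$

Then $P\Gamma=\Gamma$. Put $Z=PG$ and $W=(I-P)G$, so that $G^\top G=Z^\top Z+W^\top W$.

**Proposition 1.** *Under (3), the following hold together with probability at least $1-Cp^{-K}$:*

*i) $\frac{\gamma_1}2\Lambda\preceq\Gamma\Gamma^\top\preceq\gamma_2\Lambda$;*

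*ii) $\|G-\Gamma\|_{\max}$, $\|Z-\Gamma\|$ and $\|(\widehat\Sigma-\Sigma)B\|_{\max}$ are all at most $C\sqrt{\log(p)/n}$;*

*iii) $\|W^\top W-\tau I_H\|\le C\sqrt{p\log p}/n$ for a scalar $\tau$.*

*Proof.* We apply Lemma 1 at most $Cp$ times, and each application fails with probability at most $4p^{-K-1}$. Its bound is uniform in $t$, so it may be evaluated at the random endpoints of the slices.

i) Let $q_h=F(S_h)$. Taking $\xi_i=1$ gives $|q_h-1/H|\le8L\sqrt{r/n}$, so $\gamma_1\le Hq_h\le\gamma_2$ for every $h$. Hence A3 applies to the observed partition, which we now hold fixed.

For $a\in\mathbb R^p$, let $\nu_h$ and $\omega_h$ be the mean and variance of $a^\top m$ under $F$ conditioned on $S_h$. Then

$$a^\top\Gamma\Gamma^\top a=\sum_h(Hq_h)\,q_h\nu_h^2,\qquad\sum_hq_h\nu_h^2=a^\top\Lambda a-\sum_hq_h\omega_h.$$

By A3, $0\le\sum_hq_h\omega_h\le\gamma_2\gamma_3H^{-\vartheta}a^\top\Lambda a\le\frac12a^\top\Lambda a$. This proves i).

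ii) For a fixed unit vector $a$, taking $\xi_i=a^\top x_i$ gives

$$|a^\top(G_h-\Gamma_h)|\le8L\sqrt{Hr/n}\qquad\text{for every }h.$$

The $p$ coordinate vectors give the first bound. The $d$ vectors of an orthonormal basis of the range of $P$ give the second, because $Z-\Gamma=P(G-\Gamma)$. For the third, take $t=\infty$ and $\xi_i=x_i(k)\,\beta_j^\top x_i$, for $k\le p$ and $j\le d$.

iii) The vectors $(I-P)x_i$ are independent of the responses, and the responses determine the slices. Hence the columns of $\sqrt n\,W$ are i.i.d. $N(0,\Sigma_1)$, where $\Sigma_1=(I-P)\Sigma(I-P)$.

In an eigenbasis of $\Sigma_1$, each entry of $nW^\top W$ is a sum of $p$ independent products of centered normal variables with variances at most $C_{\max}$. Also, $\mathbb E\,W^\top W=\tau I_H$ with $\tau=\mathrm{tr}(\Sigma_1)/n$. Lemma 1, with $N=p$ and $t=\infty$, bounds each of the $H^2$ entries of $W^\top W-\tau I_H$ by $4L\sqrt{pr}/n$. ∎

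### A.3 Proof of Theorem 1

We work on the events of Lemma 2 and Proposition 1. The rest of the argument is deterministic.

**Step 1. Rescaling.** The vectors $\widehat v_j=G^\top\widehat\eta_j/\widehat\lambda_j^{1/2}$, $1\le j\le d$, are orthonormal leading eigenvectors of $G^\top G$, and $G\widehat v_j=\widehat\lambda_j^{1/2}\widehat\eta_j$. Multiply the $j$-th Lasso objective by $\widehat\lambda_j$ and use $X\widetilde y_j/n=\widehat\eta_j$. This shows that $\widehat b_j=\widehat\lambda_j^{1/2}\widehat\beta_j$ minimizes

$$\tfrac12b^\top\widehat\Sigma b-b^\top G\widehat v_j+\mu\|b\|_1,\qquad\mu=A\sqrt{\log(p)/n}. \tag{4}$$

Put $\widehat V=(\widehat v_1,\dots,\widehat v_d)$ and $\widetilde B=(\widehat b_1,\dots,\widehat b_d)$, so that $\mathrm{col}(\widetilde B)=\mathrm{col}(\widehat B)$. We compare $\widetilde B$ with

$$B^*=(b_1^*,\dots,b_d^*)=\Sigma^{-1}\Gamma\widehat V.$$

The columns of $B^*$ lie in $\mathrm{col}(B)$. By Proposition 1 i) and A1, they satisfy $\|b_j^*\|_2\le C$.

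**Step 2. The matrix $B^*$ is nondegenerate.** Let $\zeta=\|W^\top W-\tau I_H\|$. Since $G^\top G\succeq Z^\top Z+(\tau-\zeta)I_H$, we have $\widehat\lambda_d\ge\sigma_d(Z)^2+\tau-\zeta$. Hence every unit vector $v\in\mathrm{col}(\widehat V)$ satisfies

$$\|Zv\|_2^2=\|Gv\|_2^2-\|Wv\|_2^2\ge\widehat\lambda_d-(\tau+\zeta)\ge\sigma_d(Z)^2-2\zeta.$$

Take square roots and replace $Z$ by $\Gamma$ on both sides. By Proposition 1 and (3),

$$\|\Gamma v\|_2\ge\sigma_d(\Gamma)-2\|Z-\Gamma\|-\sqrt{2\zeta}\ge\sqrt{\gamma_1\lambda/2}-C\sqrt{\lambda/C_0}\ge\tfrac12\sqrt{\gamma_1\lambda}.$$

Consequently,

$$\sigma_d(B^*)\ge\frac{\sqrt{\gamma_1\lambda}}{2C_{\max}}\qquad\text{and}\qquad\mathrm{col}(B^*)=\mathrm{col}(B). \tag{5}$$

**Step 3. The Lasso error.** Fix $j$. Since $b_j^*=BB^\top b_j^*$, the residual at $b_j^*$ is

$$e:=G\widehat v_j-\widehat\Sigma b_j^*=(G-\Gamma)\widehat v_j-(\widehat\Sigma-\Sigma)B\,B^\top b_j^*.$$

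We have $\|\widehat v_j\|_1\le\sqrt H$ and $\|B^\top b_j^*\|_1\le C$. Proposition 1 ii) therefore gives $\|e\|_\infty\le C\sqrt{\log(p)/n}$, which is at most $\mu/2$ if $A\ge A_0:=2C$.

Let $\delta=\widehat b_j-b_j^*$, and let $T$ index the nonzero rows of $B$. Comparing the values of (4) at $\widehat b_j$ and $b_j^*$ gives

$$0\le\delta^\top\widehat\Sigma\delta\le2e^\top\delta+2\mu\big(\|b_j^*\|_1-\|\widehat b_j\|_1\big)\le\mu\big(3\|\delta_T\|_1-\|\delta_{T^c}\|_1\big).$$

Thus $\|\delta\|_1\le4\|\delta_T\|_1\le4\sqrt s\,\|\delta\|_2$, and Lemma 2 yields $\frac14C_{\min}\|\delta\|_2^2\le3\mu\sqrt s\,\|\delta\|_2$. Summing the squared errors over $j$, we obtain

$$\|\widetilde B-B^*\|_F\le12\mu\sqrt{ds}/C_{\min}. \tag{6}$$

**Step 4. Passing to projections.** Since $\widehat B$ has rank at most $d$,

$$\|P_{\widehat B}-P_B\|_F^2\le2d-2\,\mathrm{tr}(P_{\widehat B}P_B)=2\|(I-P_{\widehat B})P_B\|_F^2.$$

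By (5), $P_B=B^*(B^*)^+$, where the pseudoinverse $(B^*)^+$ has operator norm $1/\sigma_d(B^*)$. Moreover, $(I-P_{\widehat B})B^*=(I-P_{\widehat B})(B^*-\widetilde B)$. Combining these facts with (5) and (6),

$$\|P_{\widehat B}-P_B\|_F\le\frac{\sqrt2\,\|\widetilde B-B^*\|_F}{\sigma_d(B^*)}\le24A\,\frac{C_{\max}}{C_{\min}}\sqrt{\frac{2d}{\gamma_1}}\,\sqrt{\frac{s\log p}{n\lambda}}.\qquad∎$$

### A.4 Proof of Corollary 1

Since $\alpha>1/2$, the inequality $p^\alpha\ge C_0\sqrt{p\log p}$ fails for only finitely many $p$. Enlarging $C_2$ covers these values, and Theorem 1 gives the first claim.

For the second, apply the first with $K=\alpha$. The loss $\|P_{\widehat B}-P_B\|_F^2$ never exceeds $2d$, so the exceptional event contributes at most $2dC_2p^{-\alpha}=2dC_2/(n\lambda)$ to the risk. ∎
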